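\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\kap}{\tilde{\kappa}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Condition Numbers of Structured Systems by Slicing]{A Short Proof of the
Condition Number Estimates for Structured Real Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the average-case and smoothed estimates of Erg\"ur,
Paouris, and Rojas for the condition number of a structured random real
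polynomial system. A random hyperplane reduces the problem to an overdetermined
system, where a union bound suffices. The proof also improves the dependence on
the degree and supplies a normalization missing from the original statements.
\end{abstract}

\maketitle

\section{Introduction}
The precision and running time needed to locate the real zeros of a polynomial
system depend on how close the system is to having a singular real zero.
Erg\"ur, Paouris, and Rojas \cite{EPR2} showed that a random system is unlikely
to be very close, even when its equations are confined to prescribed linear
spaces and have dependent coefficients. This paper gives a shorter route to
their estimates. The main result is Theorem \ref{main}, and we begin with the
definitions needed to state it.

\subsection{What does the real condition number measure?}
Fix $n\geq 3$ and positive integers $d_1,\ldots,d_{n-1}$, and put
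$d:=\max_i d_i$. Let $H_{d_i}$ be the space of real forms of degree $d_i$ in $n$
variables. It carries the Bombieri-Weyl inner product
$\langle\cdot,\cdot\rangle_W$, in which the monomials
$\binom{d_i}{\alpha}^{1/2}x^\alpha$ are orthonormal. We write $\abs{\cdot}$ for
the Euclidean norm. For a system $P=(p_1,\ldots,p_{n-1})$ with
$p_i\in H_{d_i}$, set $\norm{P}_W^2:=\sum_i\norm{p_i}_W^2$ and
$\norm{P}_\infty:=\max_{x\in S^{n-1}}\abs{P(x)}$.

\begin{dfn}[Real Condition Number \cite{cucker}]
Let $\Delta:=\mathrm{diag}(\sqrt{d_1},\ldots,\sqrt{d_{n-1}})$, and set
\[ L(P):=\min_{\substack{x,y\in S^{n-1}\\ x\perp y}}
\sqrt{\abs{P(x)}^2+\abs{\Delta^{-1}DP(x)y}^2},\qquad
\kap(P):=\frac{\norm{P}_W}{L(P)} . \]
\end{dfn}

\noindent
Minimizing over $y$ produces the least singular value of
$\Delta^{-1}DP(x)|_{T_xS^{n-1}}$, so this agrees with the definition in
\cite{EPR2}. The number $L(P)$ is the distance from $P$ to the systems with a
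singular real zero \cite{M2}.

\subsection{Earlier work on average and smoothed analysis}
Cucker, Krick, Malajovich, and Wschebor \cite{M2,M3} estimated $\kap$ for
orthogonally invariant distributions, both on average and in the smoothed sense
of Spielman and Teng \cite{ST}. Nguyen \cite{Ng} treated a related quantity
without invariance. He observed that a nearly singular zero is surrounded by a
long thin tube on which the system is small, and he compared the volume of this
tube with that of a spherical shell. Erg\"ur, Paouris, and Rojas developed this
method for $\kap$, first for dense systems \cite{EPR1} and then for structured
ones \cite{EPR2}. Later estimates such as those in \cite{CET} assume independent
coefficients, and so do not cover the model considered here.

\subsection{Structured systems and their dispersion}
A structure is a product $E=E_1\times\cdots\times E_{n-1}$ of linear subspaces
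$E_i\subseteq H_{d_i}$. It is \emph{non-degenerate} if, for each $i$, the
elements of $E_i$ have no common zero on $S^{n-1}$. We always assume this.

\begin{dfn}[Dispersion Constant \cite{EPR2}]
Let $(u_j)$ be an orthonormal basis of $E_i$. Denote the minimum and maximum of
$(\sum_j u_j(x)^2)^{1/2}$ on $S^{n-1}$ by $\sigma_{\min}(E_i)$ and
$\sigma_{\max}(E_i)$, and put
$\sigma(E):=\max_i\,\sigma_{\max}(E_i)/\sigma_{\min}(E_i)$.
\end{dfn}

Throughout, $b_1,\ldots,b_{n-1}$ and $\sigma$ are positive numbers with
\begin{equation}\label{bs}
b_i/\sigma\leq\sigma_{\min}(E_i)\leq\sigma_{\max}(E_i)\leq b_i
\quad\text{for all } i,\qquad\text{and}\qquad b:=\min_i b_i .
\end{equation}
The basic choice is $b_i=\sigma_{\max}(E_i)$ and $\sigma=\sigma(E)$. A second
choice is $b_i=b=\max_j\sigma_{\max}(E_j)$ and
$\sigma=b/\min_j\sigma_{\min}(E_j)$, which is the meaning that $\sigma(E)$ has
in the proofs of \cite{EPR2}. Our results hold for both. For dense systems one
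can take $b=\sigma=1$.

\subsection{The model of randomness}\label{model}
Let $P=Q+G$, where $Q\in E$ is fixed and $G=(g_1,\ldots,g_{n-1})$ has
independent components $g_i\in E_i$. Consider the following conditions, each
required for all $i$, all unit vectors $v\in E_i$, and all $u>0$.
\begin{enumerate}
\item (Sub-Gaussian)
$\Prob(\abs{\langle g_i,v\rangle_W}\geq u)\leq 2e^{-u^2/K^2}$.
\item (Small Ball) $\Prob(\abs{\langle g_i,v\rangle_W}\leq u)\leq c_0u$.
\item (Anti-Concentration)
$\Prob(\abs{\langle g_i,v\rangle_W-a}\leq u)\leq c_0u$ for every $a\in\R$.
\end{enumerate}
In the \emph{average case} we assume $Q=0$, (1), and (2). In the \emph{smoothed
case} $Q$ is arbitrary and we assume (1) and (3). These are the hypotheses of
\cite{EPR2}, except that $G$ need not be centered. In both cases
\begin{equation}\label{sb}
\Prob(\abs{\langle p_i,v\rangle_W}\leq u)\leq c_0u
\qquad\text{and}\qquad c_0K\geq\tfrac14 .
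\end{equation}
The second inequality comes from adding (1) and (2) at $u=2K$, which gives
$1\leq 2e^{-4}+2c_0K$.

\subsection{Results}
One statement covers both cases.

\medskip\noindent
\textbf{Average-case and smoothed estimates}
\begin{thm}\label{main}
Let $P=Q+G$ be as in Section \ref{model}, and set
\[ B:=800\,c_0\,\sigma\,d\left(K\sqrt{\log(ed)}+\frac{\norm{Q}_W}{\sqrt n}\right),
\qquad M_0:=\frac{\sqrt{\dim E}}{b}\,B^{2n-2}. \]
Then for every $t\geq1$,
\[ \Prob(\kap(P)\geq tM_0)\leq
\frac1{\sqrt t}\,\max\left\{1,\frac{\log t}{2n\log(ed)}\right\}^{\frac{n-1}2}
\leq t^{-\frac12+\frac1{4\log(ed)}} . \]
Furthermore, $\E\,\kap(P)^q\leq M_0^q(1+4q\log(ed))$ whenever
$0<q<\frac12-\frac1{2\log(ed)}$, and $\E\log\kap(P)\leq4+\log M_0$.
\end{thm}

\medskip\noindent
\textbf{The estimates in their original form.}
Theorems 1.14 and 1.16 of \cite{EPR2} are the cases $Q=0$ and general $Q$ of the
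next corollary. They have $d^{4n-4}$ where $M_0$ has $d^{2n-2}$, and they assume
lower bounds on $\dim E$ that we do not need.

\begin{cor}\label{original}
Let $P=Q+G$ be as in Section \ref{model}. With $C=2400$, set
\[ M:=nK\sqrt{\dim E}\,\bigl(c_0CKd^2\log(ed)\,\sigma\bigr)^{2n-2}
\left(1+\frac{\norm{Q}_W}{\sqrt n\,K\log(ed)}\right)^{2n-1} \]
and $\gamma_0:=b\,(K\sqrt n\log(ed)+\norm{Q}_W)$. If $\gamma_0\geq d^{3-2n}$,
and in particular if $\gamma_0\geq1$, then
\[ \Prob(\kap(P)\geq tM)\leq
\begin{cases}
t^{-\frac12} & \text{if } 1\leq t\leq e^{2n\log(ed)},\\
t^{-\frac12+\frac1{4\log(ed)}} & \text{if } t\geq e^{2n\log(ed)},
\end{cases} \]
$\E\,\kap(P)^q\leq M^q(1+4q\log(ed))$ for $0<q<\frac12-\frac1{2\log(ed)}$, and
$\E\log\kap(P)\leq1+\log M$. With no assumption on $\gamma_0$, all of this holds
with $M/\gamma_0$ in place of $M$.
\end{cor}

The statements in \cite{EPR2} contain no condition on $\gamma_0$, and
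\emph{without such a condition they are false}. The Appendix gives a
counterexample with standard Gaussian coefficients. The proofs in \cite{EPR2}
do need $\gamma_0\geq1$, for the second choice in \eqref{bs}: they invoke
Theorems 4.3 and 6.4 of that paper, which assume $\gamma\geq1$, and for
$t\leq e^{2n\log(ed)}$ they use a value $\gamma\leq\gamma_0$. Corollary
\ref{original} therefore covers the whole range in which those proofs apply,
and it gives a corrected bound elsewhere.

\medskip\noindent
\textbf{Well-conditioned approximations.}
As in \cite{EPR2}, the smoothed estimate has a deterministic consequence.

\begin{thm}\label{approx}
For every nonzero $Q\in E$ and every $0<\eps<1$, there is $P_\eps\in E$ with
\[ \norm{P_\eps-Q}_W\leq\frac{\eps\norm{Q}_W\sqrt{\dim E}}{\sqrt n\log(ed)}
\quad\text{and}\quad
\kap(P_\eps)\leq\frac{4\sqrt{\dim E}}{b}
\left(\frac{3200\,\sigma d\log(ed)}{\eps}\right)^{2n-2}. \]
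\end{thm}

\noindent
This implies \cite[Thm.\ 1.18]{EPR2} when $b\geq d^{2-2n}$. The same
counterexample shows that some restriction on $b$ is needed there too.

\medskip\noindent
\textbf{The idea of the proof.}
Ignore all constants. If $L(P)\leq\eps$, then $\abs{P}\leq\eps$ along an arc of
length $\sqrt\eps$, and a random hyperplane meets this arc with probability
$\sqrt\eps$. On a fixed hyperplane, however, we have $n-1$ equations on a sphere
of dimension $n-2$. A union bound shows that they are all of size $\eps$ at some
point with probability at most $\eps^{-(n-2)}\eps^{n-1}=\eps$. Hence
$\sqrt\eps\cdot\Prob(L(P)\leq\eps)\leq\eps$.

This argument replaces the multivariate Taylor lemma and the tube and shell
volumes of \cite{EPR1,EPR2}. We also avoid Kellogg's theorem for systems,
Hoeffding's inequality, and a separate treatment of the smoothed case. The only
result quoted in the proof is Bernstein's inequality in one variable.

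The individual ingredients are not new. Slow growth near a nearly singular zero
is Nguyen's observation \cite{Ng}, and the separate treatment of the two norms
and of $L(P)$ follows \cite{EPR1,EPR2}. The bound on $\norm{\cdot}_\infty$ is
the argument of Salem and Zygmund \cite{SZ}. The small ball bound at a point is
the tensorization argument of Rudelson and Vershynin \cite[Lemma 2.2]{RV}. The
union bound for overdetermined systems is a quantitative form of Bulinskaya's
lemma \cite{Bul}, and the hitting probability is the simplest case of Crofton's
formula \cite{San}. Our contribution is the reduction to a hyperplane, which we
have not seen used for this problem.

\section{Basic Estimates}
From now on $k:=n-1$, $m:=\dim E$, and $\ell:=\log(ed)$. Distances on spheres
are geodesic. Bernstein's inequality \cite[Ch.\ X]{Zyg} states that a real
trigonometric polynomial $\tau$ of degree at most $d$ satisfies
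$\max\abs{\tau'}\leq d\max\abs{\tau}$.

\begin{lem}\label{bern}
Let $F$ be a system of forms of degree at most $d$, let $x\perp y$ be unit
vectors, and put $T(\theta):=F(x\cos\theta+y\sin\theta)$. Then
$\abs{T'}\leq d\norm{F}_\infty$ and $\abs{T''}\leq d^2\norm{F}_\infty$. In
particular, $F$ is $d\norm{F}_\infty$-Lipschitz on $S^{n-1}$.
\end{lem}
\begin{proof}
For each unit vector $a$, apply Bernstein's inequality to $\langle a,T\rangle$
and then to its derivative.
\end{proof}

\begin{lem}\label{net}
For $j\geq1$ and $0<r\leq1$, the sphere $S^j$ has an $r$-net with at most
$(2\pi/r)^j$ points.
\end{lem}
\begin{proof}
A maximal $r$-separated set is an $r$-net, and the open caps of radius $r/2$
around its points are disjoint. Put $\lambda:=r/(2\pi)$. By concavity,
$\sin(\lambda\theta)\geq\lambda\sin\theta$ on $[0,\pi]$, so
$\int_0^{\lambda\pi}\sin^{j-1}\theta\,d\theta\geq
\lambda^j\int_0^\pi\sin^{j-1}\theta\,d\theta$. Each cap therefore occupies at
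least the fraction $\lambda^j$ of the sphere.
\end{proof}

For $P\in E$, write $\widehat P:=(p_1/b_1,\ldots,p_k/b_k)$. If $(u_j)$ is an
orthonormal basis of $E_i$, then $p(x)=\langle p,\sum_ju_j(x)u_j\rangle_W$ for
all $p\in E_i$. By \eqref{bs}, for each $i$ and each $x\in S^{n-1}$ there are
thus a unit vector $v\in E_i$ and a number $\rho\in[1/\sigma,1]$ such that
\begin{equation}\label{eval}
p(x)/b_i=\rho\,\langle p,v\rangle_W\qquad\text{for all }p\in E_i .
\end{equation}
It follows that $\norm{\widehat Q}_\infty\leq\norm{Q}_W$. Also
$L(P)\geq b\,L(\widehat P)$, directly from the definition of $L$. Finally, the
sub-Gaussian condition gives, for every unit vector $v\in E_i$,
\begin{equation}\label{psi}
\E\exp\frac{\langle g_i,v\rangle_W^2}{2K^2}\leq
1+\int_0^\infty ue^{u^2/2}\cdot2e^{-u^2}\,du=3 .
\end{equation}

\begin{lem}\label{point}
For every $x\in S^{n-1}$ and $u>0$,
\[ \Prob\bigl(|\widehat G(x)|\geq Ku\bigr)\leq3^ke^{-u^2/2}
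\qquad\text{and}\qquad
\Prob\bigl(|\widehat P(x)|\leq u\bigr)\leq
\left(\frac{3c_0\sigma u}{\sqrt k}\right)^k . \]
\end{lem}
\begin{proof}
By \eqref{eval}, \eqref{psi}, and independence,
$\E\exp(|\widehat G(x)|^2/(2K^2))\leq3^k$. Markov's inequality gives the first
bound. For the second, put $\xi_i:=p_i(x)/b_i$. By \eqref{eval} and \eqref{sb},
\[ \E\,e^{-k\xi_i^2/u^2}
=\int_0^\infty2ze^{-z^2}\,\Prob\Bigl(\abs{\xi_i}\leq\frac{zu}{\sqrt k}\Bigr)dz
\leq\frac{c_0\sigma u}{\sqrt k}\int_0^\infty2z^2e^{-z^2}dz
=\frac{\sqrt\pi}2\cdot\frac{c_0\sigma u}{\sqrt k}. \]
Markov's inequality and independence give
$\Prob(|\widehat P(x)|\leq u)\leq e^k\prod_i\E\,e^{-k\xi_i^2/u^2}$, and
$e\sqrt\pi/2<3$.
\end{proof}

\section{Norm Estimates}
We next bound the two norms of the random system at once.

\begin{lem}\label{norms}
Let $R>0$ and $\Gamma:=\norm{Q}_W+KR$. Outside an event of probability at most
$2(12\pi d)^ke^{-R^2/8}$, we have $\norm{\widehat P}_\infty\leq\Gamma$ and
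$\norm{P}_W\leq\Gamma\sqrt m$.
\end{lem}
\begin{proof}
Take a $\frac1{2d}$-net $\mathcal N$ of $S^{n-1}$ with at most $(4\pi d)^k$
points. Lemma \ref{bern} gives
$\norm{\widehat G}_\infty\leq\max_{\mathcal N}|\widehat G|
+\frac12\norm{\widehat G}_\infty$. So, by Lemma \ref{point} with $u=R/2$,
\[ \Prob\bigl(\norm{\widehat G}_\infty>KR\bigr)\leq(12\pi d)^ke^{-R^2/8}. \]
In orthonormal bases of the $E_i$, the quantity $\norm{G}_W^2/m$ is the average
of the $m$ squared coordinates of $G$. Convexity and \eqref{psi} give
$\E\exp(\norm{G}_W^2/(2K^2m))\leq3$, and hence
$\Prob(\norm{G}_W>KR\sqrt m)\leq3e^{-R^2/2}$. Add the two probabilities, and use
the triangle inequality with $\norm{\widehat Q}_\infty\leq\norm{Q}_W$.
\end{proof}

\section{Small Ball Estimates by Slicing}
In this section we fix $\Gamma>0$ and $0<\eps\leq1$, and put
\[ A:=36\pi c_0\sigma d\,\Gamma/\sqrt k . \]
The first lemma is deterministic.

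\begin{lem}\label{arc}
Suppose $F\in E$ satisfies $\norm{F}_\infty\leq\Gamma$ and
$L(F)\leq\eps\Gamma$. Then $\abs{F}\leq\frac52\eps\Gamma$ on some great circle
arc of length $2\sqrt\eps/d$.
\end{lem}
\begin{proof}
Let $x,y$ attain the minimum defining $L(F)$, and let $T$ be as in Lemma
\ref{bern}. Then $\abs{T(0)}\leq\eps\Gamma$,
$\abs{T'(0)}=\abs{DF(x)y}\leq\sqrt d\,\eps\Gamma$, and
$\abs{T''}\leq d^2\Gamma$. For $\abs\theta\leq\sqrt\eps/d$, Taylor's formula
yields
\[ \abs{T(\theta)}\leq\eps\Gamma+\sqrt d\,\eps\Gamma\abs\theta
+\tfrac12d^2\Gamma\theta^2\leq\tfrac52\eps\Gamma . \qedhere \]
\end{proof}

The second lemma treats the overdetermined system on a fixed hyperplane.

\begin{lem}\label{slice}
For $w\in S^{n-1}$, let $\mathcal B_w$ be the event that
$\norm{\widehat P}_\infty\leq\Gamma$ and
$|\widehat P(x)|\leq\frac52\eps\Gamma$ for some $x\in S^{n-1}\cap w^\perp$. Then
$\Prob(\mathcal B_w)\leq\frac{\eps}{4\pi d}A^k$.
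\end{lem}
\begin{proof}
The sphere $S^{n-1}\cap w^\perp$ has dimension $k-1$. Fix an
$\frac\eps{2d}$-net in it with at most $(4\pi d/\eps)^{k-1}$ points. On
$\mathcal B_w$ the map $\widehat P$ is $d\Gamma$-Lipschitz, so
$|\widehat P|\leq3\eps\Gamma$ at some point of the net. By Lemma \ref{point},
\[ \Prob(\mathcal B_w)\leq\left(\frac{4\pi d}\eps\right)^{k-1}
\left(\frac{9c_0\sigma\eps\Gamma}{\sqrt k}\right)^k
=\frac\eps{4\pi d}A^k . \qedhere \]
\end{proof}

\begin{thm}\label{small}
The event $\mathcal A:=\{\norm{\widehat P}_\infty\leq\Gamma\text{ and }
L(\widehat P)\leq\eps\Gamma\}$ has probability at most $\frac18\sqrt\eps\,A^k$.
\end{thm}
\begin{proof}
Let $\mu$ be the uniform probability measure on $S^{n-1}$, and choose $w$
according to $\mu$. Almost surely $w^\perp$ cuts a given great circle in two
antipodal points, and by rotational invariance this pair is uniformly
distributed on the circle. So $w^\perp$ meets a given arc of length
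$\varphi\leq\pi$ with probability $\varphi/\pi$.

By Lemma \ref{arc}, every outcome in $\mathcal A$ therefore belongs to
$\mathcal B_w$ for a set of $w$ of measure at least $2\sqrt\eps/(\pi d)$. The
condition defining $\mathcal B_w$ is closed in the pair $(P,w)$, so Fubini's
theorem applies. Together with Lemma \ref{slice}, it gives
\[ \frac{2\sqrt\eps}{\pi d}\,\Prob(\mathcal A)\leq
\int_{S^{n-1}}\Prob(\mathcal B_w)\,d\mu(w)\leq\frac\eps{4\pi d}A^k . \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}
Given $t\geq1$, choose
\[ s:=\max\Bigl\{1,\frac{\log t}{2n\ell}\Bigr\},\qquad R:=7\sqrt{k\ell s},\qquad
\Gamma:=\norm{Q}_W+KR,\qquad\eps:=\frac1{tB^{2k}} . \]
Since $c_0K\geq\frac14$, we have $B\geq1$, and so $\eps\leq1$.

We have $12\pi d\leq e^{4\ell}$, $R^2/8\geq6k\ell s$, and $2k\geq n+1$. Hence
the exceptional event of Lemma \ref{norms} has probability at most
\[ 2e^{-2k\ell s}\leq\tfrac2e\,e^{-n\ell s}\leq\tfrac34\,t^{-1/2}. \]
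Outside that event, $\kap(P)\geq tM_0$ implies
\[ L(\widehat P)\leq\frac{L(P)}b\leq\frac{\norm{P}_W}{btM_0}
\leq\frac{\Gamma\sqrt m}{btM_0}=\eps\Gamma , \]
so the event $\mathcal A$ of Theorem \ref{small} occurs. Now
$\Gamma\leq7\sqrt{ks}\,(K\sqrt\ell+\norm{Q}_W/\sqrt n)$ and $252\pi<800$, so
$A\leq B\sqrt s$. Therefore
\[ \Prob(\kap(P)\geq tM_0)\leq\tfrac34\,t^{-1/2}+\tfrac18\sqrt\eps\,B^ks^{k/2}
\leq t^{-1/2}s^{k/2}. \]
This is the first tail bound. If $s>1$, then
$s^{k/2}\leq e^{ns/2}=t^{1/(4\ell)}$, and the second follows.

Put $\beta:=\frac12-\frac1{4\ell}\geq\frac14$. For $0<q<\frac12-\frac1{2\ell}$
we have $\beta-q>\frac1{4\ell}$, and integrating the tail gives
\[ \E\Bigl(\frac{\kap(P)}{M_0}\Bigr)^q\leq1+q\int_1^\infty t^{q-1-\beta}\,dt
\leq1+4q\ell,\qquad
\E\log\frac{\kap(P)}{M_0}\leq\int_1^\infty t^{-1-\beta}\,dt\leq4 . \]
This completes the proof. \qed

\section{Proofs of Corollary \ref{original} and Theorem \ref{approx}}

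\begin{proof}[Proof of Corollary \ref{original}]
Put $\lambda:=1+\norm{Q}_W/(\sqrt nK\ell)$. Then
$\gamma_0=bK\sqrt n\,\ell\lambda$ and
$3dB\leq c_0CKd^2\ell\sigma\lambda$. Using $\ell\leq d$ and $k\geq2$, we get
\[ M\geq nK\lambda\sqrt m\,(3dB)^{2k}
=\frac{\sqrt n\,\gamma_0}\ell\,(3d)^{2k}M_0\geq81\,\gamma_0\,d^{2n-3}M_0 . \]
Thus $M/\gamma_0\geq e^4M_0$ always, and $M\geq e^4M_0$ when
$\gamma_0\geq d^{3-2n}$. Every claim now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $G$ be $\tau$ times a standard Gaussian vector in $E$, where
$\tau:=\eps\norm{Q}_W/(2\sqrt n\,\ell)$. We are in the smoothed case with
$K=\sqrt2\,\tau$ and $c_0=1/\tau$, so $B\leq3200\,\sigma d\ell/\eps$. Theorem
\ref{main} with $t=4$ gives $\Prob(\kap(Q+G)\geq4M_0)\leq\frac12$. Since
$\E\norm{G}_W^2=\tau^2m$, we also have
$\Prob(\norm{G}_W>2\tau\sqrt m)\leq\frac14$. Take $P_\eps=Q+G$ for an outcome
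that avoids both events.
\end{proof}

\section{Appendix: Why a Normalization Is Needed}
Take $Q=0$ and replace $G$ by $\tau G$. This leaves $\kap$, $c_0K$, and $M_0$
unchanged, but it multiplies $M$ by $\tau$. Letting $\tau\to0$ shows that
Corollary \ref{original} fails if the condition on $\gamma_0$ is deleted. Fixing
$K$ does not remove the problem, because $b$ can be exponentially small even
when $\sigma(E)=1$.

\begin{ex}
Let $n=3$, and let $E_1=E_2$ be the space of harmonic forms of degree $d$. Then
$\sigma(E)=1$, and every nonzero $P\in E$ satisfies
\[ \kap(P)\geq\frac{2^{(d-1)/2}}{\sqrt{(d+1)(2d+1)}} . \]
\end{ex}
\begin{proof}
The space $E_1$ has dimension $2d+1$ and is an irreducible representation of
$O(3)$ \cite[Ch.\ IV]{SW}. The group preserves both the Bombieri-Weyl norm and
the $L^2$ norm for the uniform probability measure on $S^2$. So, for a
Bombieri-Weyl orthonormal basis $(u_j)$, the sum $\sum_ju_j(x)^2$ is a constant
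$b^2$ on $S^2$, and $\sigma(E)=1$. By Schur's lemma there is also a constant
$\eta$ with $\norm{h}_{L^2}^2=\eta\norm{h}_W^2$ on $E_1$. Integrating the sum
gives $b^2=(2d+1)\eta$.

The harmonic form $h=\mathrm{Re}\,(x_1+\sqrt{-1}\,x_2)^d$ has $\abs h\leq1$ on
$S^2$ and $\norm{h}_W^2=\sum_{j\text{ even}}\binom dj=2^{d-1}$. Hence
$b^2\leq(2d+1)2^{1-d}$. Finally, Lemma \ref{bern} gives
$L(P)\leq\sqrt{d+1}\,\norm{P}_\infty\leq\sqrt{d+1}\,b\norm{P}_W$.
\end{proof}

For a standard Gaussian vector in this space we may take $K=\sqrt2$ and
$c_0=1$, and $\dim E=4d+2$ satisfies the dimension hypotheses of \cite{EPR2}
when $d$ is large. For any fixed $C$, the number $M$ grows only polynomially in
$d$. So $\Prob(\kap(P)\geq16M)=1$ for large $d$, whereas the unnormalized
statement would bound this probability by $3/4$. For fixed $\eps$, the bound in
\cite[Thm.\ 1.18]{EPR2} is also polynomial in $d$, and it fails for the same
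reason. In particular, the factor $1/b$ cannot be deleted from Theorem
\ref{main} or Theorem \ref{approx}.

\end{document}
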